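\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DISJ}{\mathsf{DISJ}}
\newcommand{\DSBS}{\mathsf{DSBS}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{When Ties Beat Majority:\\ Correlation Distillation from Disjoint Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players hold the two halves of many independent samples from the uniform distribution on $\{(0,0),(0,1),(1,0)\}$. Without communicating, they wish to output unbiased bits that are as correlated as possible. The bounds of \citet{Wit75} place the optimal correlation in $[1/3,1/2]$, where $1/3$ is achieved by {\em Majority}. Whether $0.49$ can be reached is an open question in non-interactive simulation \citep{KA16,GKS16}.

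We show that it cannot, and that Majority is not optimal either: the optimum lies in $[0.3345,\,0.3914]$. The protocol that beats Majority differs from a weighted majority only on tied inputs. If the players must use the same function up to sign, the optimum is exactly $1/3$. The exact value of the unrestricted optimum remains open.
\end{abstract}

\section{Introduction}

Let $P$ be a distribution over $\cX\times\cY$, and draw $n$ independent samples from it. In {\em Non-Interactive Correlation Distillation (NICD)}, Alice sees the string $X\in\cX^n$ of first coordinates and Bob sees the string $Y\in\cY^n$ of second coordinates. Each outputs a sign, possibly using private coins. A protocol is therefore a pair of functions $f:\cX^n\to[-1,1]$ and $g:\cY^n\to[-1,1]$, giving the expected outputs. Its correlation is
\[
\Corr(f,g):=\Ex[f(X)\,g(Y)].
\]
We write $\rho_n^\star(P)$ for the largest correlation of a protocol that is {\em unbiased}, meaning $\Ex f=\Ex g=0$, and we write $\rho^\star(P)$ for the supremum over $n$.

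\subsection{The Disjointness Source and the ``0.49'' Question}

The {\em disjointness source} $\DISJ$ is shown in Table~\ref{tab:sources}(a). Reading $X$ and $Y$ as subsets of $\{1,\dots,n\}$, the players receive a uniformly random pair of disjoint sets.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{r|cc}
\hline
(a) & $0$ & $1$\\ \hline
$0$ & $\frac13$ & $\frac13$\\
$1$ & $\frac13$ & $0$\\ \hline
\end{tabular}
\hspace{2cm}
\begin{tabular}{r|cc}
\hline
(b) & $1$ & $-1$\\ \hline
$1$ & $\frac{1+\rho}{4}$ & $\frac{1-\rho}{4}$\\
$-1$ & $\frac{1-\rho}{4}$ & $\frac{1+\rho}{4}$\\ \hline
\end{tabular}
\caption{(a) The source $\DISJ$ and (b) the target $\DSBS_\rho$. Rows belong to Alice, columns to Bob.}
\label{tab:sources}
\end{table}

An unbiased protocol of correlation $\rho$ outputs one sample of the doubly symmetric binary source $\DSBS_\rho$ of Table~\ref{tab:sources}(b). The general bounds of \citet{Wit75} give
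\begin{equation}\label{eq:old}
\tfrac13\ \le\ \rho^\star(\DISJ)\ \le\ \tfrac12 .
\end{equation}
To our knowledge, neither bound has been improved. The question of whether $\DISJ$ can simulate $\DSBS_{0.49}$ has served as an example of how little is known about even the smallest instances of non-interactive simulation; see \citet{KA16} and \citet{GKS16}.

\subsection{Our Contributions}

We answer this question, and improve both ends of \eqref{eq:old}.

\paragraph{When does Majority fail?}
Theorem~\ref{thm:lower} shows that $\rho_n^\star(\DISJ)>1/3$ for every $n\ge6$. We follow the idea used by \citet{KKM26} for the erasure source, which builds on an example of \citet{Gopi13}: change Majority at a few inputs on its boundary, and compute the effect exactly. They keep the function unbiased by changing an antipodal pair of inputs. Our source has no antipodal symmetry. We instead choose weights for which some of the tied inputs have no effect on the correlation, and use those inputs to cancel the bias.

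\paragraph{When is simulation impossible?}
Theorem~\ref{thm:upper} shows that $\DISJ$ cannot simulate $\DSBS_\rho$ for any $\rho>9/23$. In particular, the answer to the $0.49$ question is negative.

\paragraph{When is Majority optimal?}
Theorem~\ref{thm:tight} shows that $1/3$ cannot be exceeded if the players use the same function up to sign, or if one of them uses a weighted majority without ties.

\subsection{Related Work \& Discussion}

\citet{GKS16} proved that $\rho^\star(P)$ can be computed to any desired accuracy for every finite source. \citet{DMN18} and \citet{GKR18} extended this to larger output alphabets. These algorithms search exhaustively over protocols on a very large number of samples, and we know of no numerical bound for $\DISJ$ obtained from them.

\paragraph{Protocols.}
By the invariance principle of \citet{Mos10}, unbiased protocols for $\DISJ$ in which every coordinate has small influence achieve at most $1/3+o(1)$. Any improvement by a fixed amount must therefore have an influential coordinate. For the erasure source with erasure probability above $1/2$, \citet{KKM26} beat Majority on a {\em fixed} number of samples, and they conjecture that its {\em limiting} value is optimal. Theorem~\ref{thm:lower} shows that the analogous statement for $\DISJ$ is false. It says nothing about their conjecture itself.

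\paragraph{Impossibility results.}
\citet{KA16} obtained obstructions to simulation from hypercontractivity and reverse hypercontractivity. Our bound uses a different tool, the triangle and pentagonal inequalities of the cut polytope \citep[see][]{DL97}, applied to coupled copies of the input. Bounding a correlation by a triangle inequality along a coupling is an idea that appears, for Gaussian noise, in \citet{KO12}.

We also use the fact that a threshold at one third of the total weight cannot give the same sign to all three parts of a partition. This is familiar from the study of the promise problem ``1-in-3 versus Not-All-Equal'' \citep[see][]{BG21}.

\medskip\noindent{\em Remark.} We do not determine $\rho^\star(\DISJ)$, and we have no reason to believe that either of our constants is optimal. We also do not know whether the supremum over $n$ is attained.

\section{Correlation Distillation from Disjoint Sets}

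We identify $\{0,1\}^n$ with the subsets of $[n]=\{1,\dots,n\}$. Under $\DISJ$, the pair $(X,Y)$ is uniform over the $3^n$ ordered pairs of disjoint sets. Each of $X$ and $Y$ has the distribution
\[
\mu(S):=2^{\,n-|S|}/3^n ,
\]
and expectations of single functions are taken with respect to $\mu$. We say that $\DISJ$ {\em simulates} $\DSBS_\rho$ if, for every $\varepsilon>0$, some protocol has an output distribution within total variation distance $\varepsilon$ of $\DSBS_\rho$.

\subsection{Witsenhausen's Bounds}

The {\em maximal correlation} $\rho(P)$ is the largest correlation coefficient between a real function of $x$ and a real function of $y$, for a single sample $(x,y)\sim P$.

\begin{theorem}[\citet{Wit75}]
Every finite source $P$ satisfies $\frac2\pi\arcsin\rho(P)\le\rho^\star(P)\le\rho(P)$.
\end{theorem}

The two bits of $\DISJ$ have correlation coefficient $-1/2$. Hence $\rho(\DISJ)=1/2$, which gives \eqref{eq:old}. The question from the introduction concerns the upper end.

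\begin{question}[\citet{KA16,GKS16}]\label{q:upper}
Does $\DISJ$ simulate $\DSBS_{0.49}$?
\end{question}

\subsection{Weighted Majorities}

For $w\in\R^n$ and $S\subseteq[n]$, put
\[
w(S):=\sum_{i\in S}w_i,\qquad L_w(S):=w(S)-\tfrac13\,w([n]),\qquad \Maj_w(S):=\sign(L_w(S)),
\]
where $\sign(0)=0$. Thus $\Maj_w$ compares the weight of the input with its expectation. We call $S$ a {\em tie} if $L_w(S)=0$. Witsenhausen's protocol takes $f=\Maj_w$ and $g=-\Maj_w$ with equal weights, and lets $n\to\infty$. The natural question about the lower end of \eqref{eq:old} is whether this is best possible.

\begin{question}\label{q:lower}
Is $\rho^\star(\DISJ)=1/3$?
\end{question}

\section{Our Results}

Our first theorem answers Question~\ref{q:lower} in the negative.

\begin{theorem}\label{thm:lower}
We have $\rho_6^\star(\DISJ)\ge\frac13+\frac1{1458}$, and for every $n\ge7$,
\[
\rho_n^\star(\DISJ)\ \ge\ \frac13+\frac7{5832}\ >\ 0.3345 .
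\]
\end{theorem}

The second answers Question~\ref{q:upper} in the negative. It applies to biased protocols as well.

\begin{theorem}\label{thm:upper}
For every $n$ and all $f,g:\{0,1\}^n\to[-1,1]$,
\[
\Corr(f,g)\ \le\ \frac9{23}+\frac{14}{23}\left(\frac{\Ex f+\Ex g}{2}\right)^2 .
\]
Consequently, $\rho^\star(\DISJ)\le 9/23<0.3914$, and $\DISJ$ does not simulate $\DSBS_\rho$ for any $\rho>9/23$.
\end{theorem}

Finally, the value $1/3$ is exact for two natural classes of protocols.

\begin{theorem}\label{thm:tight}
Let $f,g:\{0,1\}^n\to[-1,1]$.
\begin{enumerate}
\item[(i)] If $\Ex f=0$ and $g\in\{f,-f\}$, then $\Corr(f,g)\le1/3$. Equality is attained already for $n=2$.
\item[(ii)] If $f=\Maj_w$ and $w$ has no ties, then $\Corr(f,g)\le1/3$, with equality for $g=-f$.
\end{enumerate}
\end{theorem}

\section{When does Majority fail? (Proof of Theorem~\ref{thm:lower})}

\subsection{A Formula for the Gap}

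Let $Z:=[n]\setminus(X\cup Y)$. Every element of $[n]$ falls independently and uniformly into one of $X,Y,Z$, so the three sets are exchangeable. This symmetry gives an exact formula for the effect of any rule for breaking ties.

\begin{lemma}\label{lem:gap}
Suppose that $f(S)=-g(S)=\Maj_w(S)$ whenever $S$ is not a tie. Then
\[
\Corr(f,g)=\frac13+\frac1{3^n}\sum_{(S,T)}\Big(f(S)g(T)-\frac13\Big),
\]
where the sum is over all ordered pairs of disjoint ties.
\end{lemma}

\begin{proof}
By exchangeability, $\Corr(f,g)=\Ex[\Gamma]$, where
\[
6\Gamma:=f(X)\big(g(Y)+g(Z)\big)+f(Y)\big(g(X)+g(Z)\big)+f(Z)\big(g(X)+g(Y)\big).
\]
We have $L_w(X)+L_w(Y)+L_w(Z)=0$. Suppose that the three sets are not all ties. Then $L_w$ is positive on one of them and negative on another. As $\Gamma$ is symmetric, we may assume $L_w(X)>0>L_w(Y)$. Then $f(X)=g(Y)=1$ and $f(Y)=g(X)=-1$, so
\[
6\Gamma=\big(1+g(Z)\big)-\big(-1+g(Z)\big)+0=2 .
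\]
Hence $\Gamma-1/3$ vanishes outside the event $E$ that all three sets are ties. This event is invariant under permuting the sets, and therefore
\[
\Corr(f,g)-\tfrac13=\Ex\big[\mathbf 1_E\cdot(\Gamma-\tfrac13)\big]=\Ex\big[\mathbf 1_E\cdot(f(X)g(Y)-\tfrac13)\big].
\]
Finally, $E$ occurs exactly when $X$ and $Y$ are both ties, and each ordered pair of disjoint sets has probability $3^{-n}$.
\end{proof}

\subsection{Cancelling the Bias}

By Lemma~\ref{lem:gap}, the players gain if both output $1$ on three ties that partition $[n]$. Doing so biases their outputs. However, a tie that intersects every tie does not occur in the formula, so its values can be chosen to offset the bias.

\begin{lemma}\label{lem:balance}
Suppose that the ties of $w$ consist of three nonempty sets $A,B,C$ that partition $[n]$, together with a family $\cF$ whose members each intersect every tie. Let
\[
b:=\Ex[\Maj_w],\qquad d:=\mu(\cF)-\mu(B)-\mu(C).
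\]
If $|b|+|d|\le\mu(A)$, then
\[
\rho_n^\star(\DISJ)\ \ge\ \frac13+\frac{4d}{3^n\,\mu(A)} .
\]
\end{lemma}

\begin{proof}
Away from the ties, let $f=-g=\Maj_w$. On the ties, let
\[
f=g=-1\ \text{ on }\cF,\qquad f=g=1\ \text{ on }\{B,C\},\qquad f(A)=\frac{d-b}{\mu(A)},\qquad g(A)=\frac{d+b}{\mu(A)} .
\]
By assumption, all values lie in $[-1,1]$. The sets in $\cF\cup\{B,C\}$ contribute $-d$ to each mean. Thus $\Ex f=b-d+(d-b)=0$ and $\Ex g=-b-d+(d+b)=0$.

The ordered pairs of disjoint ties are the six pairs of distinct sets from $\{A,B,C\}$. The sum of $f(S)g(T)$ over these pairs is
\[
2+2f(A)+2g(A)=2+4d/\mu(A).
\]
The claim now follows from Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Choice of the Weights}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the following two weight vectors. In both, each of $A,B,C$ has weight $t:=w([n])/3$, and so is a tie.
\begin{center}
\begin{tabular}{cccccc}
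\toprule
$n$ & $w$ & $t$ & $A$ & $B$ & $C$\\ \midrule
$6$ & $(1,\,3,\,-2,\,2,\,2,\,-3)$ & $1$ & $\{1\}$ & $\{2,3\}$ & $\{4,5,6\}$\\
$7$ & $(2,\,3,\,3,\,-4,\,-3,\,4,\,1)$ & $2$ & $\{1\}$ & $\{2,3,4\}$ & $\{5,6,7\}$\\ \bottomrule
\end{tabular}
\end{center}
Call $3^n\mu(\cdot)$ the {\em mass}. The total mass of the sets of weight $j$ is the coefficient of $z^j$ in $(2+z^t)R_n(z)$, where $R_n(z):=\prod_{i\ge2}(2+z^{w_i})$. Expanding, and listing all terms of exponent at most $t$,
\begin{align*}
R_6(z)&=(4z^{-2}+12+9z^2+2z^4)(2z^{-3}+5+2z^3)\\
&=8z^{-5}+24z^{-3}+20z^{-2}+18z^{-1}+60+12z+\cdots,\\
R_7(z)&=(4z^{-3}+12+9z^3+2z^6)(2z^{-4}+5+2z^4)(2+z)\\
&=16z^{-7}+8z^{-6}+48z^{-4}+64z^{-3}+20z^{-2}+36z^{-1}+138+76z+16z^2+\cdots .
\end{align*}

\paragraph{Structure of the ties.}
The ties that avoid the element $1$ have total mass equal to twice the coefficient of $z^t$ in $R_n$. This is $24=16+8$ for $n=6$, and $32=16+16$ for $n=7$. In each case it equals the combined mass of $B$ and $C$. Hence $B$ and $C$ are the only ties that avoid $1$.

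Every tie other than $A,B,C$ is therefore of the form $\{1\}\cup D$, where $D\subseteq B\cup C$ is nonempty and $w(D)=0$. None of the lists
\[
(3,-2),\qquad (2,2,-3),\qquad (3,3,-4),\qquad (-3,4,1)
\]
has a nonempty sublist with sum zero, so $D$ meets both $B$ and $C$. The set $\{1\}\cup D$ meets all remaining ties in the element $1$. Thus the ties have the structure required by Lemma~\ref{lem:balance}.

\paragraph{Computation of the masses.}
The coefficients of the negative powers of $z$ add up to $70$ in $R_6$ and to $192$ in $R_7$. The sets with $L_w<0$ therefore have mass $2(70+60)+70=330$ for $n=6$, and $2(192+138+76)+192=1004$ for $n=7$. The ties have mass $24+60=84$ and $32+138=170$, respectively. As the total mass is $3^n$, we obtain the following values, in units of $3^{-n}$.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$n$ & $L_w<0$ & $L_w=0$ & $L_w>0$ & $\mu(A)$ & $\mu(B)+\mu(C)$ & $\mu(\cF)$ & $b$ & $d$\\ \midrule
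$6$ & $330$ & $84$ & $315$ & $32$ & $24$ & $28$ & $-15$ & $4$\\
$7$ & $1004$ & $170$ & $1013$ & $64$ & $32$ & $74$ & $9$ & $42$\\ \bottomrule
\end{tabular}
\end{center}
In both rows $|b|+|d|\le\mu(A)$. Lemma~\ref{lem:balance} then gives gains over $1/3$ of
\[
\frac{4\cdot4}{729\cdot32}=\frac1{1458}\qquad\text{and}\qquad\frac{4\cdot42}{2187\cdot64}=\frac7{5832}.
\]
For $n>7$, the players ignore all but seven samples.
\end{proof}

\section{When is simulation impossible? (Proof of Theorem~\ref{thm:upper})}

The protocols above have two parts. Away from the ties the players' functions are opposite, and the gain comes from a common part supported on the ties. We split an arbitrary protocol in the same way, setting
\[
p:=\frac{f-g}{2},\qquad q:=\frac{f+g}{2},
\]
and bound how much the common part $q$ can add.

\subsection{Useful Lemmata on Correlated Sets}

Call two random subsets $U,V$ of $[n]$ {\em $\theta$-correlated} if the elements of $[n]$ are placed independently, each lying in $U$ with probability $1/3$, in $V$ with probability $1/3$, and in both with probability $(1+2\theta)/9$. The inputs $X,Y$ are $(-1/2)$-correlated.

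The functions $\chi_S(x):=\prod_{i\in S}\frac{3x_i-1}{\sqrt2}$ form an orthonormal basis with respect to $\mu$ \citep[Chapter~8]{ODo14}. Write $u=\sum_S\widehat u(S)\chi_S$. For $\theta$-correlated sets we have $\Ex[\chi_{\{i\}}(U)\chi_{\{i\}}(V)]=\theta$, and so
\[
\Ex[u(U)v(V)]=\langle u,v\rangle_\theta:=\sum_{S\subseteq[n]}\theta^{|S|}\,\widehat u(S)\,\widehat v(S).
\]
Let $\Stab_\theta[u]:=\langle u,u\rangle_\theta$, and abbreviate $P_\theta:=\Stab_\theta[p]$ and $Q_\theta:=\Stab_\theta[q]$. It is convenient to put $h:=-g$, so that $f=p+q$ and $h=p-q$. Then
\begin{equation}\label{eq:pq}
\frac{\Stab_\theta[f]+\Stab_\theta[h]}{2}=P_\theta+Q_\theta,\qquad
\langle f,h\rangle_\theta=P_\theta-Q_\theta,\qquad
\Corr(f,g)=Q_{-1/2}-P_{-1/2}.
\end{equation}

The first lemma is the standard inequality behind both of our couplings.

\begin{lemma}\label{lem:odd}
If $r$ is odd and $t_1,\dots,t_r\in[-1,1]$, then $\sum_{i<j}t_it_j\ge-(r-1)/2$.
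\end{lemma}

\begin{proof}
The left side is affine in each $t_i$, so its minimum is attained at a point of $\{-1,1\}^r$. At such a point $\sum_it_i$ is an odd integer. Hence $r+2\sum_{i<j}t_it_j=(\sum_it_i)^2\ge1$.
\end{proof}

The second lemma compares stabilities at the three correlations that we will need.

\begin{lemma}\label{lem:levels}
We have
\[
P_{3/4}+P_{-1/4}\ \ge\ -P_{-1/2},\qquad\quad
Q_{3/4}-3Q_{-1/4}\ \ge\ \tfrac32\,Q_{-1/2}-\tfrac72\,(\Ex q)^2 .
\]
\end{lemma}

\begin{proof}
We compare the coefficients of $\widehat p(S)^2$ and of $\widehat q(S)^2$ for $|S|=k$, after multiplying by $4^k$. The first claim reduces to $3^k+(-1)^k+(-2)^k\ge0$. This is clear for even $k$, and for odd $k$ it is the inequality $3^k\ge2^k+1$.

For the second claim, let $c_k:=3^k-3(-1)^k-\frac32(-2)^k$. Then $c_0=-7/2$, which accounts for the term $\widehat q(\emptyset)^2=(\Ex q)^2$. For odd $k$, all three terms of $c_k$ are positive. For even $k\ge2$, we have $3^k\ge\frac94\cdot2^k\ge\frac32\cdot2^k+3$, so $c_k\ge0$.
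\end{proof}

\subsection{Bounds on the Correlation}

\paragraph{Derivation from three sets.}
The sets $X,Y,Z$ are pairwise $(-1/2)$-correlated. Apply Lemma~\ref{lem:odd} to $f(X),f(Y),h(Z)$ and take expectations:
\begin{equation}\label{eq:tri-raw}
\Stab_{-1/2}[f]+2\langle f,h\rangle_{-1/2}\ \ge\ -1 .
\end{equation}
The same inequality holds with $f$ and $h$ exchanged. Averaging the two and using \eqref{eq:pq}, we get
\begin{equation}\label{eq:tri}
Q_{-1/2}-3P_{-1/2}\ \le\ 1 .
\end{equation}

\paragraph{Derivation from five sets.}
We construct random sets $X_1,\dots,X_5$. Each element of $[n]$ independently draws an index set $J$ from the following distribution, and joins exactly those $X_j$ with $j\in J$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
$J$ & $\{1,2,5\}$ & $\{3,4,5\}$ & $\{1\}$ & $\{2\}$ & $\{3\}$ & $\{4\}$\\ \hline
probability & $\frac5{18}$ & $\frac1{18}$ & $\frac1{18}$ & $\frac1{18}$ & $\frac5{18}$ & $\frac5{18}$
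\end{tabular}
\end{center}
Every index belongs to $J$ with probability $1/3$. The ten pairs of sets fall into three groups.
\begin{itemize}
\item Any two of $X_1,X_2,X_5$ share a given element with probability $5/18$, so they are $(3/4)$-correlated.
\item Any two of $X_3,X_4,X_5$ share a given element with probability $1/18$, so they are $(-1/4)$-correlated.
\item Each of $X_1,X_2$ is disjoint from each of $X_3,X_4$, so these four pairs are $(-1/2)$-correlated.
\end{itemize}
Apply Lemma~\ref{lem:odd} to the five numbers
\[
h(X_1),\quad h(X_2),\quad f(X_3),\quad f(X_4),\quad -h(X_5).
\]
In expectation, the first group contributes $-\Stab_{3/4}[h]$, the second contributes $\Stab_{-1/4}[f]-2\langle f,h\rangle_{-1/4}$, and the third contributes $4\langle f,h\rangle_{-1/2}$. Therefore
\[
-\Stab_{3/4}[h]+\Stab_{-1/4}[f]-2\langle f,h\rangle_{-1/4}+4\langle f,h\rangle_{-1/2}\ \ge\ -2 .
\]
Again we exchange $f$ and $h$, average, and use \eqref{eq:pq}. This gives
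\[
\big(P_{3/4}+P_{-1/4}-4P_{-1/2}\big)+\big(Q_{3/4}-3Q_{-1/4}+4Q_{-1/2}\big)\ \le\ 2 .
\]
By Lemma~\ref{lem:levels}, it follows that
\begin{equation}\label{eq:pent}
\tfrac{11}2\,Q_{-1/2}-5P_{-1/2}\ \le\ 2+\tfrac72\,(\Ex q)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Adding \eqref{eq:tri} to four times \eqref{eq:pent} yields
\[
23\,\big(Q_{-1/2}-P_{-1/2}\big)\ \le\ 9+14\,(\Ex q)^2 .
\]
By \eqref{eq:pq}, this is the stated inequality.

Now suppose that the output of a protocol is within total variation distance $\varepsilon$ of $\DSBS_\rho$. Then $|\Ex f|$ and $|\Ex g|$ are at most $2\varepsilon$, and $\Corr(f,g)\ge\rho-2\varepsilon$. Hence $\rho-2\varepsilon\le(9+56\varepsilon^2)/23$. If this holds for every $\varepsilon>0$, then $\rho\le9/23$.
\end{proof}

\section{When is Majority optimal? (Proof of Theorem~\ref{thm:tight})}

Both parts follow from the tools of the last two sections.

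\paragraph{Derivation for a shared function.}
If $g=-f$, then $q=0$. So \eqref{eq:tri} gives $\Corr(f,g)=-P_{-1/2}\le1/3$. If $g=f$ and $\Ex f=0$, then
\[
\Corr(f,g)=\sum_{S\ne\emptyset}\big(-\tfrac12\big)^{|S|}\,\widehat f(S)^2\ \le\ \tfrac14\Ex[f^2]\ \le\ \tfrac14 .
\]
For equality, take $n=2$ and $w=(2,1)$. The only tie is $\{2\}$. Let $f$ agree with $\Maj_w$ elsewhere, and set $f(\{2\})=1/2$. The sets $\emptyset,\{1\},\{2\},\{1,2\}$ contribute $-\frac49,\frac29,\frac19,\frac19$ to $\Ex f$, so $f$ is unbiased. There is no pair of disjoint ties, and Lemma~\ref{lem:gap} gives $\Corr(f,-f)=1/3$.

\paragraph{Derivation for a weighted majority.}
Let $f=\Maj_w$ have no ties. By Lemma~\ref{lem:gap}, $\Corr(f,-f)=1/3$, that is, $\Stab_{-1/2}[f]=-1/3$. For an arbitrary $g$, inequality \eqref{eq:tri-raw} now reads
\[
-\tfrac13-2\,\Corr(f,g)\ \ge\ -1 ,
\]
and so $\Corr(f,g)\le1/3$. \qed

\end{document}
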